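\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Cost}{\mathrm{Cost}}

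\title{The Accuracy of Large Deviations and the Complexity of Rare-Event Simulation for State-Dependent Shot Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The large deviation principle for a state-dependent Poisson shot noise process $X^\eps$ gives the exponential order of $\E e^{-F(X^\eps)/\eps}$, and is the usual starting point for estimating this quantity by importance sampling. We determine how accurate the approximation is and how expensive it is to improve on it. Over path functionals of H\"older class $C^\beta$, $1\le\beta<2$, the worst-case error in the Laplace principle is of exact order $\eps^{2\beta/(2+\beta)}$. The best randomized algorithm needs $\exp\Theta(\eps^{-(2-\beta)/(2+\beta)})$ evaluations of the functional to obtain the expectation within a factor two. For $\beta=2$ the error is $O(\eps\log(1/\eps))$ and the cost is polynomial. The optimal cost is attained by a mixture of exponential changes of measure, and for Lipschitz functionals one mixture serves all functionals at once. We assume neither the Markov property, nor ellipticity, nor uniqueness or nondegeneracy of the most likely path.

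\medskip
\noindent{\bf AMS 2020 subject classifications:} 60F10, 60G55, 65C05, 68Q25

\noindent{\bf Keywords:} Large deviations; Poisson shot noise; importance sampling; rate of convergence; information-based complexity; small ball probabilities
\end{abstract}

\section{Introduction}

The aim of this paper is to determine, for multidimensional state-dependent shot noise, how accurate the large deviation approximation is and how much work is needed to improve on it by simulation. Shot noise describes the accumulated effect of shocks whose impact unfolds over time, such as insurance claims that are settled with delay. In the model of Budhiraja and Nyquist \cite{BN} the impact also depends on the state at the moment of arrival. With small parameter $\eps=1/n$, the process $X=X^\eps$ solves
\begin{equation}\label{eq:X}
X(t)=\frac1n\int_{(0,t]\times\X}H\big(n(t-s),z,X(s-)\big)\,N(ds\,dz),\qquad t\in[0,1],
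\end{equation}
where $N$ is a Poisson random measure with intensity $n\,ds\,\nu(dz)$. In general $X$ is not Markov.

Ganesh, Macci and Torrisi \cite{GMT} proved a sample-path large deviation principle for scalar, state-independent shots, and \cite{BN} proved one for \eqref{eq:X}. In Laplace form it states that for bounded continuous $F$,
\[
\frac1n\log Z_n(F)\to-\gamma(F),\qquad Z_n(F)=\E e^{-nF(X)},\quad \gamma(F)=\inf_x\{I(x)+F(x)\},
\]
where $I$ is the rate function. This determines $Z_n(F)$ up to a factor $e^{o(n)}$. The application proposed in \cite{BN}, and left there for later work, is to remove that factor by Monte Carlo. The standard benchmark for such schemes, logarithmic efficiency, asks that $e^{o(n)}$ samples suffice. An unspecified subexponential factor thus appears twice.

We identify both factors and find that they have the same exponent. Over functionals of class $C^\beta$ with respect to the uniform norm, $1\le\beta<2$,
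\[
\sup_F\big|\log Z_n(F)+n\gamma(F)\big|\ \asymp\ \log\big(\text{cost of the best algorithm}\big)\ \asymp\ n^{\frac{2-\beta}{2+\beta}} .
\]
At $\beta=2$ the power becomes $\log n$. The lower bounds hold for every nontrivial model and, in the case of the cost, for every randomized algorithm. So on this scale polynomial cost is possible exactly when $\beta=2$. For Lipschitz functionals, such as maxima and reflected workloads, the Laplace principle holds at rate $\eps^{2/3}$ and the cost is $\exp\Theta(\eps^{-1/3})$. That cost is attained by a single sampling distribution which does not depend on $F$. The same upper bounds hold for $\PP(G(X)\ge b)$, for every Lipschitz $G$ and almost every level $b$ of finite cost. To our knowledge the determination of the cost is new even for the Poisson process.

Mixtures of exponential tilts go back to Sadowsky and Bucklew \cite{SB}, and a single tilt along the most likely path can fail \cite{GW}. For Markov models, the subsolution method of Dupuis and Wang \cite{DW,BD} gives logarithmic efficiency. Torrisi \cite{To} treats ruin for state-independent shot noise. Stronger guarantees are known under further structure: Lyapunov inequalities for particular models \cite{BGL}, smoothness of the value function of a diffusion \cite{VW}, or control of the geometry near an instanton \cite{LRSS,WKT}. The sample size needed by a given change of measure is studied in \cite{CDi}, and the complexity of computing partition functions in fixed finite dimension in \cite{HB}.

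As for accuracy, precise Laplace asymptotics are classical for smooth functionals \cite{Bo,BA}, and the order $\eps\log(1/\eps)$ is known for terminal costs of Brownian motion \cite{ChD}. The exponent $2/3$ is familiar for Brownian motion from the rate of clustering in Strassen's law, due to Grill \cite{Gr} and Talagrand \cite{Ta}, and from constrained paths \cite{FS}. For Brownian motion itself and $\beta=1$, the error bound can be read off from \cite{Ta} and the Cameron--Martin formula. Those arguments rest on Gaussian structure, which \eqref{eq:X} lacks.

Our upper bounds come from a pathwise inequality. By convex duality, $e^{-nF(X)}$ is at most $e^{-n\gamma(F)}$ times a likelihood ratio, up to a small memory term. The likelihood ratio is indexed by a function of bounded variation, and it remains to cover the set of such functions. The expected maximum of a family of likelihood ratios is Shtarkov's integral from universal coding \cite{Sh}; Mourtada \cite{Mo} estimates it sharply in the Gaussian case. Covering a set of gradients is also the main idea of nonlinear large deviations \cite{CDe,El}. For $\beta>1$ we refine the cover on all dyadic scales, using the derivative of $F$. The lower bound on the cost uses the classical device of a hidden bump \cite{NY}.

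Section \ref{sec:main} states the assumptions and results. Section \ref{sec:prelim} collects moment and small ball estimates. Section \ref{sec:suff} gives a deterministic sufficient condition for a mixture to have small variance, and Section \ref{sec:upper} verifies it. Section \ref{sec:lower} proves the lower bounds, and Section \ref{sec:cor} treats probabilities of events.

We write $\D$ for the space of c\`adl\`ag paths $[0,1]\to\R^d$ with its usual $\sigma$-field, $\|x\|$ for the uniform norm and $\|x\|_2$ for the $L^2$ norm. For an $\R^d$-valued measure $\mu$ on $[0,1]$, $|\mu|$ is its variation, $\|\mu\|_1=|\mu|([0,1])$, and $\langle\mu,x\rangle=\int x\cdot d\mu$. For $J=(s_0,s_1]$ put $O_J(x)=\sup_{t\in J}|x(t)-x(s_0)|$. Positive constants $c,C$ may change from line to line. They depend only on the model, on the class of functionals and on bounds named in the statement at hand. The integer $n$ is always large, with a threshold that depends on the same data.

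\section{Main Results}\label{sec:main}

Let $\nu$ be a finite measure on a Polish space $\X$ and let $m(ds\,dz)=ds\,\nu(dz)$ on $(0,1]\times\X$. Under $\PP$, $N$ is a Poisson random measure with intensity $nm$ and natural filtration $\{\mathcal G_t\}$. The function $H:[0,\infty)\times\X\times\R^d\to\R^d$ is measurable and c\`adl\`ag in its first argument. Equation \eqref{eq:X} is solved recursively over the points of $N$.

\subsection{Assumptions}

\begin{condition}\label{c:1}
There are measurable functions $h$, $M\ge1$ and $\rho$ such that for all $u,z,x,x'$ and $\theta>0$:
\begin{enumerate}[(a)]
\item $\int e^{\theta M}d\nu<\infty$;
\item $|h(z,x)|\le M(z)$ and $|h(z,x)-h(z,x')|\le M(z)|x-x'|$;
\item $|H(u,z,x)-h(z,x)|\le\rho(u,z)\le M(z)$, the function $\rho(\cdot,z)$ is nonincreasing, and
\[\int_0^\infty\!\!\int_\X\rho(u,z)e^{\theta M(z)}\nu(dz)\,du<\infty;\]
\item $h(\cdot,0)$ is not $\nu$-almost everywhere zero.
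\end{enumerate}
\end{condition}

\begin{condition}\label{c:2}
For each $z$, the derivative $\partial_xh(z,\cdot)$ exists and is $M(z)$-Lipschitz.
\end{condition}

Condition \ref{c:1} is in force throughout; part (d) is used only for the lower bounds. Condition \ref{c:2} is assumed only when $\beta>1$. Compared with \cite{BN}, shots may be signed and need not be monotone. On the other hand $\nu$ is finite, shots are bounded in the state, and (c) prescribes a rate of convergence to the shot value $h$. See also Remark \ref{r:ext}.

Fix $\Lambda>0$ and $1\le\beta\le2$. Let $\cF_1(\Lambda)$ be the set of measurable $F:\D\to\R$ that are $\Lambda$-Lipschitz for $\|\cdot\|$. For $\beta>1$, let $\cF_\beta(\Lambda)$ consist of those $F\in\cF_1(\Lambda)$ that are Fr\'echet differentiable, with derivative given by a measure $F'(x)$ satisfying
\[
\|F'(x)-F'(y)\|_1\le\Lambda\|x-y\|^{\beta-1}.
\]

\subsection{Controlled ODE and changes of measure}

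A \emph{control} is a measurable $g:(0,1]\times\X\to[0,\infty)$ with
\[
L(g)=\int\ell(g)\,dm<\infty,\qquad \ell(a)=a\log a-a+1 .
\]
Let $\xi^g$ be the unique solution of $\xi(t)=\int_{(0,t]\times\X}h(z,\xi(s))g(s,z)\,dm$. As in \cite{BN}, the rate function is $I(x)=\inf\{L(g):\xi^g=x\}$, so that $\gamma(F)=\inf_g\{L(g)+F(\xi^g)\}$.

A \emph{costate} is a function $p(s)=\mu_p([s,1])$, where $\mu_p$ is a finite $\R^d$-valued measure on $[0,1]$. Put $\|p\|_V=\|\mu_p\|_1$. If $w$ is c\`adl\`ag, of finite variation and $w(0)=0$, then $\int p\cdot dw=\langle\mu_p,w\rangle$. Define
\[
\cH(x,p)=\int_\X\big(e^{p\cdot h(z,x)}-1\big)\nu(dz),\qquad
S_p(x)=\langle\mu_p,x\rangle-\int_0^1\cH(x(s),p(s))\,ds .
\]
For $p$ in a bounded set, $\cH$ and $\nabla_p\cH$ are bounded and Lipschitz in $(x,p)$. Under Condition \ref{c:2} so are their first derivatives. Let $\xi_p$ solve $\dot\xi=\nabla_p\cH(\xi,p)$, $\xi(0)=0$, and put $g_p(s,z)=e^{p(s)\cdot h(z,\xi_p(s))}$. Then $\xi^{g_p}=\xi_p$. Young's inequality $ua\le e^u-1+\ell(a)$ gives
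\begin{equation}\label{eq:young}
S_p(\xi^g)\le L(g)\ \text{ for all } g,\qquad S_p(\xi_p)=L(g_p).
\end{equation}

Each costate defines a probability measure $Q_p=\cE_p\PP$, with expectation $\E_p$, through
\[
\log\cE_p=\int p(s)\cdot h(z,X(s-))\,N(ds\,dz)-n\int_0^1\cH(X(s),p(s))\,ds .
\]
By Girsanov's theorem, under $Q_p$ shots arrive with intensity $ne^{p(s)\cdot h(z,X(s-))}$ relative to $m$. For a finite list $\cN$ of costates let
\[
Q_\cN=\frac1{|\cN|}\sum_{p\in\cN}Q_p,\qquad \cE_\cN=\frac1{|\cN|}\sum_{p\in\cN}\cE_p .
\]
Under $Q_\cN$, the variable $e^{-nF(X)}/\cE_\cN$ is an unbiased estimator of $Z_n(F)$. Its second moment is $\E[e^{-2nF(X)}/\cE_\cN]$.

\subsection{Accuracy and complexity}

Define
\[
\omega_n=n^{\frac{2-\beta}{2+\beta}}\ \ (\beta<2),\qquad \omega_n=\log n\ \ (\beta=2),\qquad
\Err_n=\sup_{F\in\cF_\beta(\Lambda)}\big|\log Z_n(F)+n\gamma(F)\big| .
\]
An \emph{algorithm} knows the model, $n$, $\beta$ and $\Lambda$, and may use randomness. It learns about $F$ through adaptively chosen queries. A query at $x\in\D$ returns $F(x)$, and also $F'(x)$ if $\beta>1$. Let $\Cost_n$ be the least $T$ for which some algorithm, using at most $T$ queries, returns a number in $[Z_n(F)/2,\,2Z_n(F)]$ with probability at least $2/3$, for every $F\in\cF_\beta(\Lambda)$.

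\begin{theorem}\label{t:main}
Let $1\le\beta\le2$ and $\Lambda>0$. For all large $n$,
\[
c\,\omega_n\le\Err_n\le C\omega_n,\qquad\quad c\,\omega_n\le\log\Cost_n\le C\omega_n .
\]
When $\beta=2$, the two lower bounds require $\Lambda$ to exceed a constant depending on the model. The lower bound on the cost remains true if the factor $2$ in the accuracy is replaced by $e^{\omega_n}$.
\end{theorem}

The upper bounds are consequences of the following result.

\begin{theorem}\label{t:is}
For each $F\in\cF_\beta(\Lambda)$ we have $|\log Z_n(F)+n\gamma(F)|\le C\omega_n$, and there is a list $\cN$ of at most $e^{C\omega_n}$ costates such that
\[
\E\big[e^{-2nF(X)}/\cE_\cN\big]\le e^{C\omega_n}Z_n(F)^2 .
\]
If $\beta=1$, the list does not depend on $F$. If $\beta>1$, it is built from at most $e^{C\omega_n}$ evaluations of $F'$.
\end{theorem}

The construction of $\cN$ involves no variational problem and no Hamilton--Jacobi equation. It enumerates finite nets and, when $\beta>1$, solves two ordinary differential equations per query.

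\begin{corollary}\label{cor}
Let $G:\D\to\R$ be measurable and Lipschitz, and let $v(b)=\inf\{I(x):G(x)\ge b\}$. Suppose that $v$ is finite near $b$ and differentiable at $b$, as it is for almost every $b$ with $v(b)<\infty$. Then
\[
\log\PP(G(X)\ge b)=-nv(b)+O(n^{1/3}).
\]
For the list $\cN$ of Theorem \ref{t:is} with $\beta=1$ and $\Lambda$ large enough, the estimator $1_{\{G(X)\ge b\}}/\cE_\cN$ has second moment at most $e^{O(n^{1/3})}\,\PP(G(X)\ge b)^2$.
\end{corollary}

\begin{remark}\label{r:ext}
The upper bounds extend in three directions.
\begin{enumerate}[(i)]
\item \emph{State-dependent rates.} Let shots arrive with intensity $n\lambda(z,X(s-))$, where $\log\lambda$ and its first two $x$-derivatives are bounded. Add a coordinate with $H=h=\log\lambda$. By Girsanov's theorem, the problem becomes the present one for the functional
\[F(x)-x^{d+1}(1)+\int(\lambda(z,x(s))-1)\,dm .\]
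This includes Markov jump processes with such rates.
\item \emph{Long memory.} The integral in Condition \ref{c:1}(c) enters only through Lemma \ref{l:mom}(a), where a bound $e^{C\omega_n}$ would suffice. So it is enough that the integral over $u\le n$ be $O(\omega_n)$.
\item \emph{Linear growth.} Suppose $|H|,|h|\le M(z)(1+|x|)$, with (c) holding locally in $x$, and let $F$ be bounded. Then $1+\|X\|\le\exp(\frac1n\int M\,dN)$. Cutting $H$ off outside a large ball changes $Z_n(F)$ by a factor $1+O(e^{-n})$ and leaves $\gamma(F)$ unchanged.
\end{enumerate}
\end{remark}

\section{Preliminary Estimates}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:upper} we fix $F\in\cF_\beta(\Lambda)$ and write $\gamma=\gamma(F)$. Adding a constant, we assume $F(0)=0$.

\subsection{Controls and moments}

For every $\sigma>0$ and every measurable set $B$, Young's inequality gives
\begin{equation}\label{eq:ent}
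\int_BMg\,dm\le\frac1\sigma\int_Be^{\sigma M}dm+\frac{L(g)}\sigma .
\end{equation}
We have $\|\xi^g\|\le\int Mg\,dm$, and the control $g\equiv1$ shows that $\gamma\le C$. Taking $\sigma=2\Lambda$, we find a constant $R$ such that
\begin{equation}\label{eq:R}
L(g)>R\quad\Longrightarrow\quad L(g)-\Lambda\int Mg\,dm\ge\gamma+1 .
\end{equation}
By \eqref{eq:ent}, sublevel sets of $L$ are weakly compact in $L^1(M\,dm)$ and the corresponding paths $\xi^g$ are equicontinuous. By uniqueness for the ODE, $g\mapsto\xi^g$ is weakly sequentially continuous on these sets (compare \cite[Proposition 5.1]{BN}). Hence $\inf_g\{L(g)+\Phi(\xi^g)\}$ is attained for every Lipschitz $\Phi$.

Let
\[
Y(t)=\frac1n\int_{(0,t]\times\X}h(z,X(s-))\,N(ds\,dz),
\]
and let $\bar X$ be the linear interpolation of $Y$ between the times $i/n$. Set $\rho(u,z)=M(z)$ for $u<0$, and define
\[
D_i=\int_{(0,(i+1)/n]\times\X}\rho(i-ns,z)\,N(ds\,dz),\qquad D=\max_{0\le i<n}D_i .
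\]
For $t\in[i/n,(i+1)/n]$, both $n|X(t)-Y(t)|$ and $n|Y(t)-Y(i/n)|$ are at most $D_i$. Also $\log\cE_p=nS_p(X)+n\langle\mu_p,Y-X\rangle$. Hence, for $\|p\|_V\le K_*$,
\begin{equation}\label{eq:mem}
n\|X-Y\|\le D,\qquad n\|X-\bar X\|\le3D,\qquad |\log\cE_p-nS_p(X)|+|\log\cE_p-nS_p(\bar X)|\le CD .
\end{equation}

\begin{lemma}\label{l:mom}
Fix $K_*,\lambda>0$. Let $Q$ be a probability measure under which $N$ has predictable intensity $ng$ with $g\le e^{K_*M}$.
\begin{enumerate}[(a)]
\item $\E_Qe^{\lambda D}\le Cn$.
\item Let $\psi$ be predictable with $|\psi|\le M$, and let $\cM(t)=\int_{(0,t]\times\X}\psi\,(dN-ng\,dm)$. For $J=(s_0,s_1]$ and $0\le\theta\le\lambda$,
\[\E_Q\big[e^{\theta O_J(\cM)}\,\big|\,\mathcal G_{s_0}\big]\le Ce^{C\theta^2n|J|}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
For predictable $f$ with $|f|\le CM$, the process
\begin{equation}\label{eq:super}
t\mapsto\exp\Big(\int_{(0,t]\times\X}f\,dN-n\int_{(0,t]\times\X}(e^f-1)g\,dm\Big)
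\end{equation}
is a positive supermartingale. For $f=\lambda\rho(i-ns,z)$ and $t=(i+1)/n$, the second term in the exponent is at most $\int_{-1}^\infty\int\lambda\rho\, e^{(\lambda+K_*)M}d\nu\,du<\infty$. Thus $\E_Qe^{\lambda D_i}\le C$, and (a) follows by summing over $i$.

For (b), let $f$ be $\pm2d\theta1_J$ times a coordinate of $\psi$, and use $e^f-1-f\le f^2e^{|f|}$. The maximal inequality gives
\[
Q\big(O_J(\cM)\ge u\,\big|\,\mathcal G_{s_0}\big)\le2d\exp(-2\theta u+C\theta^2n|J|).
\]
Integrating this bound proves (b).
\end{proof}

\subsection{Small balls}

The next lemma is a small deviation estimate of Mogul'skii type \cite{Mg} in which the covariance may be degenerate and may vary with time. We use two known results.
\begin{itemize}
\item (B\'ar\'any and Grinberg \cite{BG}.) Let $V_1,\dots,V_k$ be finite subsets of the unit ball of $\R^d$, each containing $0$ in its convex hull. Then there are $v_j\in V_j$ with $|v_1+\dots+v_i|\le2d$ for all $i$.
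\item (Vapnik and Chervonenkis \cite{VC}.) There is $n_0=n_0(d)$ such that, for any law on $\R^d$, a sample of size $n_0$ meets all half-spaces of probability at least $1/16$, with probability at least $3/4$.
\end{itemize}
The passage from half-space probabilities to random convex hulls is studied in \cite{HLO}.

\begin{lemma}\label{l:ball}
Let $N'$ be a Poisson random measure on $(0,1]\times\X$ with intensity $\pi\ll m$ of total mass $\lambda<\infty$. Let $\psi$ be deterministic and $\R^d$-valued with $|\psi|\le1$, and put $\cM(t)=\int_{(0,t]\times\X}\psi\,d(N'-\pi)$. For every integer $k\ge1$,
\[
\PP\big(\|\cM\|\le C(\sqrt{\lambda/k}+k)\big)\ge e^{-Ck},
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Cut $(0,1]$ into $k$ intervals, each carrying mass $\lambda/k$. Let $\zeta$ be the increment of $\cM$ over one of them, $J$. Fix a unit vector $\be$, and put $W=\be\cdot\zeta$ and $\sigma^2=\E W^2$. If $\sigma\le1$, Chebyshev's inequality gives $\PP(W\ge-2)\ge3/4$. If $\sigma>1$, then $\E W^4\le3\sigma^4+\sigma^2\le4\sigma^4$. H\"older's inequality gives $\E|W|\ge\sigma/2$, so $\E W^+\ge\sigma/4$ and $\PP(W>0)\ge1/16$. In both cases the half-space $\{v:\be\cdot v\ge-2\}$ has probability at least $1/16$.

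Take $n_0$ independent copies of the restriction of $N'$ to $J\times\X$. With probability at least $3/4$, their increments meet all these half-spaces. By separation, the convex hull of the increments then contains a point $c_J$ with $|c_J|\le2$. Doob's inequality gives $\E O_J(\cM)^2\le4\lambda/k$. So with probability at least $3/4$, all $n_0$ oscillations are at most $\varrho=4\sqrt{n_0\lambda/k}$.

Do this independently on each interval. With probability at least $2^{-k}$, both events occur on all intervals. In that case, apply the B\'ar\'any--Grinberg theorem to the increments shifted by $-c_J$. It selects one copy on each interval so that the concatenated path has norm at most $2d(\varrho+2)+2k+\varrho$. There are $n_0^k$ possible concatenations, and each has the law of $\cM$. By a union bound, $\cM$ obeys this norm bound with probability at least $(2n_0)^{-k}$.
\end{proof}

\begin{proposition}\label{p:ball}
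If $\|p\|_V\le K_*$, then
\[
Q_p\big(\|X-\xi_p\|\le C(n\omega_n)^{-1/2},\ D\le C\omega_n\big)\ge e^{-C\omega_n}.
\]
\end{proposition}

\begin{proof}
Write $\xi=\xi_p$, $g=g_p$ and $k=\lceil\omega_n\rceil$. Note that $k\le C\sqrt{n/k}$. Let $\QQ$ be the law under which $N$ is Poisson with intensity $ng\,m$, and let $\cM$ be the compensated integral of $\psi=(h(z,\xi(s)),M(z))$ under $\QQ$.

We split the marks into classes, which contribute independently to $\cM$. For $0\le i\le\log k$, the class $\{i\le M<i+1\}$ has total intensity at most $Cne^{-3i}$, and $|\psi|\le2(i+1)$ on it. Apply Lemma \ref{l:ball} with $\lceil ke^{-i}\rceil$ intervals. With probability at least $\exp(-Cke^{-i})$, this class contributes at most $C(i+1)e^{-i}\sqrt{n/k}$. The remaining marks have $M>\log k$, so their contribution has variance at most $Cn/k$. By Doob's inequality, it is uniformly at most $C\sqrt{n/k}$ with probability at least $1/2$. Therefore
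\[
\QQ\big(\|\cM\|\le C\sqrt{n/k}\big)\ge e^{-Ck}.
\]
By Lemma \ref{l:mom}(a), we may intersect this event with $\{D\le C'k\}$, for $C'$ large, and lose at most half of its probability. Call the intersection $B$.

On $B$ we have $\int M\,dN\le Cn$. Moreover
\begin{equation}\label{eq:dec}
\begin{split}
X(t)-\xi(t)=X(t)-Y(t)&+\frac1n\int_{(0,t]\times\X}[h(z,X(s-))-h(z,\xi(s))]\,dN\\
&+\frac1n\int_{(0,t]\times\X}h(z,\xi(s))\,(dN-ng\,dm).
\end{split}
\end{equation}
Gronwall's inequality, with respect to the measure $M\,dN/n$, gives $\|X-\xi\|\le C(nk)^{-1/2}$ on $B$.

It remains to pass from $\QQ$ to $Q_p$. Let $f=p(s)\cdot[h(z,X(s-))-h(z,\xi(s))]$. Then $d\QQ/dQ_p$ is the terminal value of \eqref{eq:super} for $-f$, multiplied by $\exp(n\int(e^f+e^{-f}-2)g\,dm)$. On $B$ the last factor is at most $\exp(Cn\|X-\xi\|^2)\le C$. By the Cauchy--Schwarz inequality,
\[
\QQ(B)^2\le Q_p(B)\,\E_\QQ[1_B\,d\QQ/dQ_p]\le CQ_p(B).\qedhere
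\]
\end{proof}

\section{A General Sufficient Condition for Efficiency}\label{sec:suff}

The following condition is deterministic.

\begin{condition}\label{c:suff}
There are finitely many triples $(p_i,K_i,\eta_i)$, with $\|p_i\|_V\le K_*$, $0<K_i\le K_*$ and $\eta_i\in\R$, such that for every continuous path $x$ there are an index $i$ and a costate $p$ with
\[
\|p-p_i\|_V\le K_i,\qquad F(x)+S_p(x)\ge\gamma+\eta_i .
\]
\end{condition}

\begin{theorem}\label{t:suff}
Suppose Condition \ref{c:suff} holds, and let $k_i\ge1$ be integers. There is a list $\cN$, determined by the triples $(p_i,K_i,k_i)$, with $|\cN|\le\sum_ie^{Ck_i}$ and
\[
\E\big[e^{-2nF(X)}/\cE_\cN\big]\le Cn\,|\cN|^2e^{-2n\gamma}\max_i\exp\Big(Ck_i+\frac{CnK_i^2}{k_i^2}-2n\eta_i\Big).
\]
The constant $C$ depends on $K_*$ but not on the $k_i$ or on the number of triples.
\end{theorem}

The proof uses adaptive dyadic partitions in the manner of Birman and Solomjak \cite{BS}.

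\begin{lemma}\label{l:net}
For each integer $k\ge1$ there is a list $\cN_k$ of at most $e^{Ck}$ pairs $(\cJ,q)$, where $\cJ$ partitions $(0,1]$ into at most $7k$ intervals and $q$ is a costate with $\|q\|_V\le C$, with the following property. If $\|p\|_V\le1$, then for some pair in the list and every c\`adl\`ag $w$ of finite variation,
\[
\int_{(0,1]}(p-q)\cdot dw\le C\sum_{J\in\cJ}a_JO_J(w),\qquad a_J=\min\{1,(k^3|J|)^{-1/2}\}.
\]
\end{lemma}

\begin{proof}
For $J=(s_0,s_1]$ let $V_J=|\mu_p|((s_0,s_1))$. Starting from $(0,1]$, bisect $J$ whenever $|J|>1/k$ or $|J|V_J^2>k^{-3}$. The levels $l$ with $2^l<k$ account for at most $2k$ bisections. At a level with $2^l\ge k$ there are at most $(k^3/2^l)^{1/2}$ bisections, because the $V_J$ sum to at most $1$. These levels account for at most $4k$ more. The final partition $\cJ$ therefore has at most $7k$ intervals, and on each of them $V_J\le a_J$ and $1/k\le a_J$.

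On $J\in\cJ$ let $q$ be $p(s_1)$ rounded to $k^{-1}\mathbb Z^d$, and put $q(0)=q(0+)$. Then $\|q\|_V\le C$. Integration by parts gives
\[
\int_J(p-q)\cdot dw=(p-q)(s_1)\cdot(w(s_1)-w(s_0))+\int_{(s_0,s_1)}(w-w(s_0))\cdot d\mu_p\le\Big(\frac{\sqrt d}k+V_J\Big)O_J(w).
\]
Let $\cN_k$ consist of all pairs in which $\cJ$ is a dyadic partition into at most $7k$ intervals, and $q$ is such a lattice-valued step function with $\|q\|_V\le C$. The partitions correspond to binary trees with at most $7k$ leaves, so there are at most $e^{Ck}$ of them. Given $\cJ$, the function $kq$ is determined by its last value and its jumps. These form an integer vector with at most $7kd$ entries and $\ell^1$ norm at most $Ck$, and there are at most $e^{Ck}$ such vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:suff}]
Let $\cN$ have one entry $q=p_i+K_iq'$ for each $i$ and each $(\cJ,q')\in\cN_{k_i}$. All entries have $\|q\|_V\le C$. For such an entry put
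\[
\cM^q(t)=nY(t)-n\int_0^t\nabla_p\cH(X(s),q(s))\,ds,\qquad \Xi_q=CK_i\sum_{J\in\cJ}a_JO_J(\cM^q).
\]
Under $Q_q$, the process $\cM^q$ is the compensated integral of $h(z,X(s-))$. Apply Lemma \ref{l:mom}(b) successively on the intervals of $\cJ$. Since $a_J\le1$ and $a_J^2|J|\le k_i^{-3}$,
\begin{equation}\label{eq:Xi}
\E_qe^{4\Xi_q}\le\big(Ce^{CnK_i^2k_i^{-3}}\big)^{7k_i}\le\exp\big(Ck_i+CnK_i^2/k_i^2\big).
\end{equation}

Fix a realization of $N$ and apply Condition \ref{c:suff} to $x=\bar X$. By \eqref{eq:mem}, the resulting $i$ and $p$ satisfy $e^{-nF(X)}\le e^{-n\gamma-n\eta_i+CD}\cE_p$. Let $q$ be the entry that Lemma \ref{l:net} assigns to $(p-p_i)/K_i$. As $\cH$ is convex in $p$,
\[
\log\cE_p-\log\cE_q\le\int(p-q)\cdot d\cM^q\le\Xi_q .
\]
Since $\cE_\cN\ge\cE_q/|\cN|$, we obtain for every realization
\[
\frac{e^{-2nF(X)}}{\cE_\cN}\le|\cN|\,e^{-2n\gamma}\sum_{q\in\cN}\cE_q\exp\big(2\Xi_q+2CD-2n\eta_{i(q)}\big),
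\]
where $i(q)$ is the index of the entry $q$. The selected costate $p$ no longer appears, so its measurability is immaterial. Take expectations and use the Cauchy--Schwarz inequality under each $Q_q$, together with \eqref{eq:Xi} and Lemma \ref{l:mom}(a).
\end{proof}

\section{Proof of Theorem \ref{t:is}}\label{sec:upper}

We first construct a list $\cN$ with $|\cN|\le e^{C\omega_n}$ and
\begin{equation}\label{eq:goal}
\E\big[e^{-2nF(X)}/\cE_\cN\big]\le e^{-2n\gamma+C\omega_n}.
\end{equation}
We then bound $Z_n(F)$ from below.

\subsection{Verification of Condition \ref{c:suff} for $\beta=1$}

\begin{lemma}\label{l:dual}
There is a constant $K$ with the following property. For each continuous $x$ there is $p$ with $\|p\|_V\le K$ such that the control $g=e^{p(s)\cdot h(z,x(s))}$ satisfies
\[
F(x)+S_p(x)\ge\min\big\{\gamma+1,\ L(g)+F(\xi^g)+\|x-\xi^g\|\big\}.
\]
\end{lemma}

\begin{proof}
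The set $\{\|p\|_V\le K\}$ is convex and weak$^*$ compact, and $p\mapsto S_p(x)$ is continuous on it. Let $p$ be a maximizer and let $w(t)=\int_0^t\nabla_p\cH(x(s),p(s))\,ds$. The first-order condition is $\langle\mu_q-\mu_p,x-w\rangle\le0$ whenever $\|q\|_V\le K$. Thus $\langle\mu_p,x-w\rangle=K\|x-w\|$. Since $\langle\mu_p,w\rangle-\int\cH(x,p)\,ds=L(g)$,
\[
S_p(x)=L(g)+K\|x-w\| .
\]
Note that $w(t)=\int_{(0,t]\times\X}h(z,x(s))g\,dm$.

Suppose $L(g)>R$. If $K\ge\Lambda$, then $F(x)+K\|x-w\|\ge F(w)\ge-\Lambda\int Mg\,dm$, and \eqref{eq:R} gives $F(x)+S_p(x)\ge\gamma+1$.

Suppose $L(g)\le R$. Gronwall's inequality and \eqref{eq:ent} give $\|x-\xi^g\|\le C_R\|x-w\|$, with $C_R\ge1$ independent of $K$. Choose $K=(\Lambda+1)C_R$. Then $F(x)+K\|x-w\|\ge F(\xi^g)+\|x-\xi^g\|$.
\end{proof}

In particular, Condition \ref{c:suff} holds with the single triple $(0,K,0)$, which does not depend on $F$. Theorem \ref{t:suff} with $k=\lceil n^{1/3}\rceil$ gives \eqref{eq:goal} for $\beta=1$.

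\subsection{Verification of Condition \ref{c:suff} for $1<\beta\le2$}

Now $F+S_p$ is differentiable, with
\[
(F+S_p)'(x)=F'(x)+\mu_p-\nabla_x\cH(x(s),p(s))\,ds .
\]
Given constants $K_1$ and $\Gamma$, call a costate $p$ \emph{$r$-critical} if
\[
\|p\|_V\le K_1\qquad\text{and}\qquad\|(F+S_p)'(\xi_p)\|_1\le\Gamma r^{\beta-1}.
\]
The next lemma says that each path either comes with a nearly critical costate or gains a margin over $\gamma$.

\begin{lemma}\label{l:crit}
There are constants $K_1,\Gamma,\eta_0>0$ such that for each continuous $x$ one of the following holds.
\begin{enumerate}[(a)]
\item There is $p$ with $\|p\|_V\le K$ and $F(x)+S_p(x)\ge\gamma+\eta_0$.
\item There are $r\in[0,1]$ and an $r$-critical $p$ with $F(x)+S_p(x)\ge\gamma+r^\beta$.
\end{enumerate}
Moreover, there is a $0$-critical $p$ with $F(\xi_p)+S_p(\xi_p)=\gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma\ge1$, to be chosen below. Define $\varphi$ by $\varphi(0)=0$ and $\varphi'(r)=\min\{1,\Gamma r^{\beta-1}\}$. Put $r_*=\Gamma^{-1/(\beta-1)}\le1$ and $\eta_0=\varphi(r_*)\le1$. Let $g$ attain
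\[
W=\min_g\big\{L(g)+F(\xi^g)+\varphi(\|x-\xi^g\|)\big\}.
\]
If $W\ge\gamma+\eta_0$, then (a) follows from Lemma \ref{l:dual}, because $\varphi(r)\le r$. Suppose $W<\gamma+\eta_0$, and write $\xi=\xi^g$ and $r=\|x-\xi\|$. Then $r<r_*$, and $L(g)\le R$ by \eqref{eq:R}.

Let $A(s)=\int\partial_xh(z,\xi(s))g(s,z)\nu(dz)$, so that $\int_0^1|A|\,ds\le C$. For $f\in L^1(M\,dm)$ let $\mathcal Tf$ be the solution $u$ of
\[
u(t)=\int_0^tA(s)u(s)\,ds+\int_{(0,t]\times\X}h(z,\xi(s))f(s,z)\,dm .
\]
This defines a bounded linear map into the continuous paths. For any control $g_1$, Gronwall's inequality gives $\xi^{g+t(g_1-g)}=\xi+t\mathcal T(g_1-g)+O(t^2)$ as $t\downarrow0$. Since $L$ and $\varphi(\|\cdot\|)$ are convex and the latter is Lipschitz, it follows that $g$ also minimizes the convex functional
\[
g_1\mapsto L(g_1)+\langle F'(\xi),\mathcal T(g_1-g)\rangle+\varphi\big(\|x-\xi-\mathcal T(g_1-g)\|\big).
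\]
The last two terms are continuous, so the sum and chain rules for subdifferentials apply \cite[Chapter I]{ET}. They give a subgradient $\mu$ of $\varphi(\|\cdot\|)$ at $x-\xi$ such that $g$ minimizes $L(g_1)-\langle\mu-F'(\xi),\mathcal Tg_1\rangle$. This subgradient satisfies
\[
\|\mu\|_1=\Gamma r^{\beta-1}\le1,\qquad\langle\mu,x-\xi\rangle=\Gamma r^\beta .
\]

Let $p$ solve the linear equation $\mu_p=\mu-F'(\xi)+A(s)^\top p(s)\,ds$. By Gronwall's inequality, $\|p\|_V\le K_1$ with $K_1$ independent of $\Gamma$. Computing $\int p\cdot d(\mathcal Tf)$ in two ways gives
\[
\langle\mu-F'(\xi),\mathcal Tf\rangle=\int p(s)\cdot h(z,\xi(s))f\,dm .
\]
Pointwise minimization now shows that $g=e^{p\cdot h(z,\xi)}$. Hence $\xi=\xi_p$, $g=g_p$ and $A^\top p=\nabla_x\cH(\xi,p)$. The equation for $p$ becomes $(F+S_p)'(\xi)=\mu$, so $p$ is $r$-critical.

By Taylor's formula and \eqref{eq:young}, with a constant $C_1$ independent of $\Gamma$,
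\[
F(x)+S_p(x)\ge F(\xi)+L(g)+\langle\mu,x-\xi\rangle-C_1r^\beta\ge\gamma+(\Gamma-C_1)r^\beta .
\]
The choice $\Gamma=C_1+1$ gives (b). For the last assertion, let $x$ be a path attaining $\gamma$. Then $W=\gamma$, which forces $r=0$ and $L(g)+F(\xi)=\gamma$.
\end{proof}

We now cover the critical costates, one scale at a time. Two estimates are needed.

\smallskip\noindent\emph{A nearby path determines the costate.} Let $\Pi$ be the projection of $\R^d$ onto the ball of radius $K_1$. For a continuous path $\zeta$, let $p^\zeta$ solve
\[
p^\zeta(s)=-F'(\zeta)([s,1])+\int_s^1\nabla_x\cH\big(\zeta(u),\Pi p^\zeta(u)\big)\,du .
\]
This takes one query, and $\|p^\zeta\|_V\le C$. An $r$-critical $p$ solves the same equation with $\xi_p$ in place of $\zeta$, up to a measure of norm at most $\Gamma r^{\beta-1}$. Subtracting the equations and using Gronwall's inequality, we find a constant $K_2\ge1$ such that, for $r\le1$,
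\begin{equation}\label{eq:A}
p\text{ is $r$-critical and }\|\zeta-\xi_p\|\le r\quad\Longrightarrow\quad\|p-p^\zeta\|_V\le K_2r^{\beta-1}.
\end{equation}

\smallskip\noindent\emph{A ball of costates produces few paths.} Let $\|p\|_V,\|p_0\|_V\le C$ and $\|p-p_0\|_V\le\kappa$, and put $u=\xi_p-\xi_{p_0}$. Gronwall's inequality gives $\sup|\dot u|\le C\kappa$. Also $\dot u=B(s)(u,p-p_0)$, where $B(s)$ is the average of the derivative of $\nabla_p\cH$ along the segment from $(\xi_{p_0}(s),p_0(s))$ to $(\xi_p(s),p(s))$. The matrix $B$ is bounded and has variation at most $C$. So $\dot u$ has variation at most $C\kappa$, and each coordinate of $u$ is a difference of two convex $C\kappa$-Lipschitz functions vanishing at $0$.

By Bronshtein's theorem \cite{Br}, the convex functions on $[0,1]$ that are $1$-Lipschitz and bounded by $1$ have a uniform $\eta$-net of size $\exp(C\eta^{-1/2})$, for $0<\eta\le1$. Consequently, for $r\le\kappa$,
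\begin{equation}\label{eq:B}
\{\xi_p:\|p-p_0\|_V\le\kappa\}\ \text{ has an $r$-net of at most }\exp\big(C\sqrt{\kappa/r}\big)\text{ continuous paths.}
\end{equation}
The net can be taken to be $\xi_{p_0}$ plus a fixed set depending only on $\kappa$ and $r$.

\smallskip
Put $r_j=2^{-j}$ and $\delta=n^{-2/(2+\beta)}$, and let $j_*$ be the first index with $r_{j_*}\le\delta$. Let $\cV_0$ be a $1$-net of $\{\xi_p:\|p\|_V\le K_1\}$ of bounded size. Given $\cV_j$, let $\cV_{j+1}$ be the union over $\zeta\in\cV_j$ of the $r_{j+1}$-nets \eqref{eq:B} with $p_0=p^\zeta$ and $\kappa=K_2r_j^{\beta-1}$. Then
\[
\log|\cV_j|\le C\sum_{i\le j_*}r_i^{(\beta-2)/2}\le C\omega_n,\qquad j\le j_* .
\]
An $r_j$-critical costate is $r_i$-critical for all $i\le j$. So by \eqref{eq:A} and induction, every $r_j$-critical $p$ has some $\zeta\in\cV_j$ with $\|\zeta-\xi_p\|\le r_j$, and hence with $\|p-p^\zeta\|_V\le K_2r_j^{\beta-1}$.

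In case (b) of Lemma \ref{l:crit}, take the largest $j\le j_*$ with $r\le r_j$. Then $p$ is $r_j$-critical and $r^\beta\ge r_j^\beta/4-\delta^\beta$. Therefore Condition \ref{c:suff} holds with the triples
\[
(0,K,\eta_0)\qquad\text{and}\qquad\big(p^\zeta,\ K_2r_j^{\beta-1},\ r_j^\beta/4-\delta^\beta\big),\quad \zeta\in\cV_j,\ 0\le j\le j_* .
\]
Apply Theorem \ref{t:suff} with $k=k_0$ for the first triple and $k=\lceil k_0r_j^{(\beta-2)/2}\rceil$ for those at level $j$. If the constant $k_0$ is large enough, then
\[
\frac{CnK^2}{k_0^2}\le2n\eta_0,\qquad \frac{CnK_2^2r_j^{2\beta-2}}{k_0^2r_j^{\beta-2}}\le\frac{nr_j^\beta}2 .
\]
All the values of $k$ are at most $C\omega_n$, and $n\delta^\beta\le C\omega_n$. This proves \eqref{eq:goal} with $|\cN|\le e^{C\omega_n}$. The list was built from $\sum_{j\le j_*}|\cV_j|\le e^{C\omega_n}$ queries.

\subsection{Completing the Proof of Theorem \ref{t:is}}

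We claim that there is a costate $p$ with $\|p\|_V\le C$ and
\begin{equation}\label{eq:up}
F(x)+S_p(x)\le\gamma+C\|x-\xi_p\|^\beta\qquad\text{for }x\in\D,\ \|x-\xi_p\|\le1 .
\end{equation}
For $\beta>1$ this follows from the last assertion of Lemma \ref{l:crit} and Taylor's formula. For $\beta=1$, let $g_0$ attain $\gamma$ and apply Lemma \ref{l:dual} to $x_0=\xi^{g_0}$. By \eqref{eq:young}, $F(x_0)+S_p(x_0)\le\gamma$. The lemma then forces $\xi^g=x_0$, which means $x_0=\xi_p$. Since $F+S_p$ is Lipschitz, \eqref{eq:up} follows.

Now $Z_n(F)=\E_p[e^{-nF(X)}/\cE_p]$. Restrict this expectation to the event in Proposition \ref{p:ball}, and use \eqref{eq:mem} and \eqref{eq:up}. As $n(n\omega_n)^{-\beta/2}\le\omega_n$, we get
\[
Z_n(F)\ge e^{-n\gamma-C\omega_n}.
\]
On the other hand, $Z_n(F)^2\le\E[e^{-2nF(X)}/\cE_\cN]$ by the Cauchy--Schwarz inequality. Together with \eqref{eq:goal}, these two bounds give all the assertions. \qed

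\section{Proof of Theorem \ref{t:main}}\label{sec:lower}

Theorem \ref{t:is} gives $\Err_n\le C_0\omega_n$ for some constant $C_0$. By Chebyshev's inequality, the average of $\lceil12e^{C\omega_n}\rceil$ independent copies of the estimator is within $Z_n(F)/2$ of $Z_n(F)$ with probability at least $2/3$. Each copy takes one query, so $\log\Cost_n\le C\omega_n$. It remains to prove the lower bounds.

\subsection{Hidden bumps}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi(0)=1$ and support in $[-1,1]$. For $0<r\le1$ and a path $y$, let
\[
B_y(x)=b_0r^\beta\chi\big(\|x-y\|_2^2/r^2\big).
\]
The function $u\mapsto\chi(\|u\|_2^2)$ has a bounded Lipschitz gradient on $L^2$. So we can fix $b_0>0$, independent of $r$, such that every sum of functions $B_y$ with disjoint supports lies in $\cF_\beta(\Lambda/2)$.

\begin{lemma}\label{l:bump}
Suppose that for all large $n$ there are $F_0\in\cF_\beta(\Lambda/2)$ with $\gamma(F_0)=0$, a number $r\in(0,1]$ and a finite family of paths $\{y_\sigma\}_{\sigma\in\Sigma}$ such that:
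\begin{enumerate}[(a)]
\item $\|y_\sigma-y_{\sigma'}\|_2\ge3r$ for $\sigma\ne\sigma'$, and $\log|\Sigma|\ge c\,\omega_n$;
\item $I(y_\sigma)+F_0(y_\sigma)\le b_0r^\beta/2$ for all $\sigma$;
\item $(4C_0+6)\omega_n\le nb_0r^\beta\le C\omega_n$.
\end{enumerate}
Then the lower bounds of Theorem \ref{t:main} hold.
\end{lemma}

\begin{proof}
Let $F_\sigma=F_0-B_{y_\sigma}$. By (b), $-b_0r^\beta\le\gamma(F_\sigma)\le-b_0r^\beta/2$. By (c) and the bound on $\Err_n$,
\begin{equation}\label{eq:gap}
Z_n(F_\sigma)\ge e^{(C_0+3)\omega_n}\ge e^{3\omega_n}Z_n(F_0).
\end{equation}

Consider an algorithm that makes at most $|\Sigma|/4$ queries and, on every input, is accurate within a factor $e^{\omega_n}$ with probability at least $2/3$. Run it on $F_0$. The closed $L^2$ balls of radius $r$ around the $y_\sigma$ are disjoint, so one of them receives a query with probability at most $1/4$. For this $\sigma$, the runs on $F_0$ and $F_\sigma$ coincide unless that ball is queried. Hence on input $F_\sigma$ the output is at most $e^{\omega_n}Z_n(F_0)$ with probability at least $2/3-1/4>1/3$. By \eqref{eq:gap}, such an output is not accurate. This contradiction proves the lower bound on the cost.

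For the error, by (c) and the pigeonhole principle there are a number $w$ and a set $\Sigma'\subset\Sigma$, with $|\Sigma'|\ge|\Sigma|/(C\omega_n)$, such that $-n\gamma(F_\sigma)\in[w,w+1]$ for all $\sigma\in\Sigma'$. Let
\[
F_*=F_0-\sum_{\sigma\in\Sigma'}B_{y_\sigma}=\min_{\sigma\in\Sigma'}F_\sigma .
\]
Then $F_*\in\cF_\beta(\Lambda)$ and $-n\gamma(F_*)\le w+1$. By disjointness of the supports and \eqref{eq:gap},
\[
e^{w+1+\Err_n}\ge Z_n(F_*)\ge\sum_{\sigma\in\Sigma'}\big(Z_n(F_\sigma)-Z_n(F_0)\big)\ge\tfrac12|\Sigma'|\,e^{w-\Err_n}.
\]
Thus $2\Err_n\ge\log|\Sigma'|-2\ge c\,\omega_n$.
\end{proof}

By Condition \ref{c:1}(d) there are a unit vector $\be$ and $c_0>0$ such that $\int(\be\cdot h(z,x))^2e^{-M}d\nu\ge c_0$ for $x$ near $0$. Choose $\tau>0$ so small that $\xi_p$ stays in this neighborhood on $[0,\tau]$ whenever $\sup|p|\le1$. Let $p=a\be$ and $p'=a'\be$, where $a$ and $a'$ are step functions with values in $[0,1]$, and put $\Delta=\xi_p-\xi_{p'}$. At almost every time $s\le\tau$ with $a(s)\ge a'(s)$,
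\begin{equation}\label{eq:sep}
\be\cdot\dot\Delta\ge c_0(a-a')-C_1|\Delta| .
\end{equation}
Gronwall's inequality also gives $|\dot\Delta|\le C\sup|a-a'|$.

\subsection{Verification of the hypotheses for $1\le\beta<2$}

Take $F_0=0$, and split $(0,\tau]$ into $k$ equal intervals $J_1,\dots,J_k$. By the Varshamov--Gilbert lemma \cite[Lemma 4.7]{Ma}, there is $\Sigma\subset\{0,1\}^k$ with $\log|\Sigma|\ge k/8$ in which any two elements differ in at least $k/4$ places. For $0<a\le1$ let
\[
p_\sigma=a\sum_j\sigma_j1_{J_j}\be,\qquad y_\sigma=\xi_{p_\sigma}.
\]
Since $\ell(e^u)\le u^2e^{|u|}$, we have $I(y_\sigma)\le Ca^2$.

Let $\Delta=y_\sigma-y_{\sigma'}$, and consider an interval $J_j$ with $\sigma_j=1$ and $\sigma'_j=0$. If $|\Delta|\le c_0a/(2C_1)$ throughout $J_j$, then $\be\cdot\dot\Delta\ge c_0a/2$ there, by \eqref{eq:sep}. Otherwise, for large $k$, the bound $|\dot\Delta|\le Ca$ shows that $|\Delta|\ge c_0a/(4C_1)$ throughout $J_j$. In both cases $\int_{J_j}|\Delta|^2ds\ge ca^2k^{-3}$. The same holds with the roles of $\sigma$ and $\sigma'$ exchanged. Summing over the intervals where they differ gives $\|y_\sigma-y_{\sigma'}\|_2\ge c_1a/k$.

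Put $a=3kr/c_1$. Then the paths are $3r$-separated and $I(y_\sigma)\le C_2k^2r^2$. Define $r$ by
\[
r^{2-\beta}=\frac{b_0}{2C_2k^2},
\]
so that (b) holds. Both $r$ and $a$ tend to $0$ as $k\to\infty$. Finally let $k=\lfloor\kappa\omega_n\rfloor$. Then
\[
nb_0r^\beta=c\,nk^{-2\beta/(2-\beta)}\sim c\,\kappa^{-2\beta/(2-\beta)}\omega_n,
\]
with $c$ independent of $\kappa$. For a small enough constant $\kappa$, (a) and (c) hold.

\subsection{Verification of the hypotheses for $\beta=2$}

For $a\in[-1,1]$ let $p_a=a\be1_{[0,\tau]}$ and $y_a=\xi_{p_a}$. After decreasing $\tau$, \eqref{eq:sep} gives
\[
\be\cdot(y_a(t)-y_{a'}(t))\ge\tfrac12c_0t(a-a')\qquad\text{for }t\le\tau,\ 0\le a'\le a\le1 .
\]
In particular $\|y_a-y_{a'}\|_2\ge c|a-a'|$. The map $a\mapsto\be\cdot y_a(\tau)$ has a Lipschitz derivative, because $\nabla_p\cH$ does, and this derivative is bounded away from $0$ on $[0,1]$. So there is a compactly supported $\alpha:\R\to[-1,1]$ with Lipschitz derivative such that $\alpha(\be\cdot y_a(\tau))=a$ for $0\le a\le1/2$. Define
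\[
F_0(x)=-S_{p_a}(x)=-a\,\be\cdot x(\tau)+\int_0^\tau\cH(x(s),a\be)\,ds,\qquad\text{where }a=\alpha(\be\cdot x(\tau)).
\]
Then $F_0\in\cF_2(\Lambda/2)$ if $\Lambda$ is large enough. By \eqref{eq:young}, $I+F_0\ge0$, with equality at $y_a$ for every $0\le a\le1/2$. Define $r$ by $nb_0r^2=(4C_0+6)\log n$. Among these paths we can select $c/r\ge n^{1/3}$ that are $3r$-separated. The hypotheses of Lemma \ref{l:bump} hold, and Theorem \ref{t:main} is proved. \qed

\begin{remark}
The lower bounds are worst-case statements, and the functionals used above depend on $n$. For $\beta=1$ the error is also attained by the fixed functional $F(x)=\Lambda\|x-\xi\|$, where $\xi$ is the solution of the ODE for $g\equiv1$. Here $\gamma(F)=0$.

To see this, note that outside an event of probability $e^{-cn^{1/3}}$ we have $D\le n^{1/3}$ and $\int M\,dN\le Cn$. If also $\|X-\xi\|\le n^{-2/3}$, then by \eqref{eq:dec} the compensated integral of $\be\cdot h(z,\xi(s))$ is bounded by $Cn^{1/3}$. Its increments over consecutive subintervals of $[0,\tau]$ of length $An^{-1/3}$ are independent, with variances at least $c_0An^{2/3}$. For $A$ large, the Berry--Esseen theorem shows that each has modulus at most $2Cn^{1/3}$ with probability at most $1/2$. Hence $\PP(\|X-\xi\|\le n^{-2/3})\le e^{-cn^{1/3}}$, and so $Z_n(F)\le e^{-cn^{1/3}}$.
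\end{remark}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

The function $v$ is nondecreasing, so it is differentiable at almost every point where it is finite. Let $b$ be as in the statement. Since $v\ge0$, there is $\Theta>0$ such that $v(b-u)\ge v(b)-\Theta u$ for all $u\ge0$, and $v(b+u)\le v(b)+\Theta u$ for small $u\ge0$. Write $P_n=\PP(G(X)\ge b)$.

The functional $F_1=\Theta(b-G)^+$ is Lipschitz. It satisfies $\gamma(F_1)=v(b)$ and $1_{\{G\ge b\}}\le e^{-nF_1}$. By Theorem \ref{t:is},
\[
P_n\le Z_n(F_1)\le e^{-nv(b)+Cn^{1/3}},\qquad \E\big[1_{\{G(X)\ge b\}}/\cE_\cN\big]\le e^{-2nv(b)+Cn^{1/3}} .
\]

For the lower bound let $u=An^{-2/3}$ and $F_2=2\Theta(b+u-G)^+$. Then $\gamma(F_2)\le v(b)+\Theta u$, and $F_2\ge F_1+2\Theta u$ on $\{G<b\}$. Therefore
\[
P_n\ge Z_n(F_2)-e^{-2n\Theta u}Z_n(F_1)\ge e^{-nv(b)}\Big(e^{-(\Theta A+C)n^{1/3}}-e^{-(2\Theta A-C)n^{1/3}}\Big),
\]
where $C$ does not depend on $A$. Taking $A>2C/\Theta$ gives $P_n\ge e^{-nv(b)-C'n^{1/3}}$, and both assertions follow. \qed

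\end{document}
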